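\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Gap solitons of layered Kerr media\\ with defects of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $-u''+V_0(x)u=Q(x)u^3$ in a layered medium, with $0$ outside the spectrum of the linear part. We prove that every $H^1$ solution is isolated as soon as the junctions between layers are not of one explicit exceptional type. This verifies, for all parameter values and in every spectral gap, the hypothesis on which multibump theory rests. We deduce that infinitely many solutions survive every perturbation vanishing at infinity, whatever its sign, size or rate of decay. The medium need not be periodic, and the result extends to concentric layers in every dimension. For focusing periodic media our condition on the junctions is necessary and sufficient. The proof continues the unstable manifold to complex amplitudes and follows its poles across the junctions.
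\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{SP}
-\Delta u+V(x)u=f(x,u),\qquad u\in H^1(\R^N),
\end{equation}
where $V=V_0+V_1$ and $f=f_0+f_1$. The pair $(V_0,f_0)$ is a background medium with $0\notin\sigma(-\Delta+V_0)$, and $(V_1,f_1)$ is a defect that vanishes at infinity. For periodic media without defect, ground states were found by Pankov \cite{Pa} and by Szulkin and Weth \cite{SW}. Tang treated attractive defects.

\begin{theorem}[{\cite[Theorem 1.3]{Ta}}]
Let the data be continuous, $V_0,f_0$ periodic, and $0\notin\sigma(-\Delta+V_0)$. Let $f$ be subcritical, superlinear, and $o(t)$ at zero, with $f/|t|$ and $f_0/|t|$ nondecreasing on $(-\infty,0)\cup(0,\infty)$. Suppose that the defect vanishes at infinity, that
$$V_1\le 0\le tf_1(x,t),\qquad \sup(-V_1)<\inf[\sigma(-\Delta+V_0)\cap(0,\infty)],$$
and that $-V_1t^2+\int_0^tf_1(x,s)\,ds>0$ for $|x|<1+\sqrt N$, $t\ne0$. Then \eqref{SP} has a ground state of Nehari--Pankov type.
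\end{theorem}

The sign conditions push the energy below the level at which compactness is lost. One would like to know what happens without them. For a constant background and $N\ge2$, Bahri and Lions \cite{BL} allow repulsive defects that decay exponentially. Recent work on slower decay, such as \cite{Zh}, prescribes the asymptotics of the defect.

For an inhomogeneous background one may instead place solutions far from the defect, by the multibump methods of \cite{Se,CZR,AL2,Mo,Ac}. These methods assume that the solutions of the background problem are isolated in a suitable sense. The assumption is false for constant coefficients. In a finite gap it has been verified, as far as we know, only generically or in perturbative regimes. For stepwise coefficients, chaotic solutions are known when the layers are long enough \cite{ZZ}.

We verify the assumption for all parameter values in the model in which gap solitons were discovered \cite{CM}, a stack of Kerr layers:
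\begin{equation}\label{E0}
-u''+V_0(x)u=Q(x)u^3,\qquad u\in H^1(\R).
\end{equation}
Throughout, $V_0,Q\in L^\infty(\R)$ are real. We use the following conditions.

\begin{itemize}
\item[(V0)] $0\notin\sigma(A_0)$, where $A_0=-d^2/dx^2+V_0$.
\item[(L1)] There are $a_j<b_j\le a_{j+1}$, $j\in\Z$, with $a_j\to\pm\infty$ as $j\to\pm\infty$, such that $V_0=\alpha_j$ and $Q=\beta_j\neq0$ are constant on $(a_j,b_j)$, and $Q=0$ on $(b_j,a_{j+1})$.
\end{itemize}

Thus Kerr layers are separated by linear spacers, which may be empty and on which $V_0$ is arbitrary. Let $M_j\in SL_2(\R)$ carry $(u,u')(b_j)$ to $(u,u')(a_{j+1})$. We call the $j$-th junction \emph{transparent} if, for some $m\ne0$,
\begin{equation}\label{tr}
M_j=\operatorname{diag}(m,1/m),\qquad m^4\alpha_{j+1}=\alpha_j,\qquad m^6\beta_{j+1}=\beta_j,
\end{equation}
and \emph{reflecting} otherwise. Two adjacent layers with different coefficients always form a reflecting junction.

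\begin{itemize}
\item[(L2)] The set of reflecting junctions is unbounded above and below.
\end{itemize}

Our first result needs neither periodicity nor a sign condition on $Q$.

\begin{theorem}\label{T1}
Assume {\rm(V0), (L1)} and {\rm(L2)}. Then every solution of \eqref{E0} is isolated in $H^1(\R)$.
\end{theorem}

For existence we ask that the layered structure persist at $+\infty$.

\begin{itemize}
\item[(L3)] Every sequence $t_k\to+\infty$ has a subsequence along which $(V_0,Q)(\cdot+t_k)$ converges in $L^1_{\rm loc}$. All such \emph{right limits} satisfy (L1) and (L2).
\item[(Q)] Either $Q\ge0$; or $\operatorname{ess\,sup}Q<0$ and the linear operator of some right limit has negative spectrum.
\item[(D)] $V=V_0+V_1$ and $f(x,t)=Q(x)t^3+f_1(x,t)$. Here $V_1\in L^\infty$, $V_1\to0$ as $|x|\to\infty$, $f_1$ is measurable in $x$, and $f_1(x,0)=0$. For each $R$, the Lipschitz constant of $f_1(x,\cdot)$ on $[-R,R]$ is bounded in $x$ and tends to $0$ as $|x|\to\infty$.
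\end{itemize}

Condition (L3) holds for every periodic layered medium with a reflecting junction. It also holds for every stack without spacers in which the layer widths lie between two positive constants, and $|\beta_j|$ and $|\alpha_{j+1}-\alpha_j|+|\beta_{j+1}-\beta_j|$ are bounded away from zero. In particular the layers may be arranged in a quasi-periodic, random or arbitrary order.

\begin{theorem}\label{T2}
Let $N=1$ and assume {\rm(V0), (L3), (Q)} and {\rm(D)}. Then \eqref{SP} has a sequence of nontrivial solutions whose $H^1$ norms tend to $0$ or to $\infty$. If $0\notin\sigma(-d^2/dx^2+V)$ and $f_1(x,t)=o(t)$ as $t\to0$, uniformly in $x$, the norms tend to $\infty$.
\end{theorem}

\begin{theorem}\label{T3}
Let $N\ge2$ and let $V,f$ satisfy the one-dimensional conditions {\rm(V0), (L3), (Q)} and {\rm(D)}. Then $-\Delta u+V(|x|)u=f(|x|,u)$ has infinitely many radial solutions in $H^1(\R^N)\cap L^\infty(\R^N)$.
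\end{theorem}

Theorem \ref{T3} includes the critical and supercritical dimensions $N\ge4$. For focusing periodic media we obtain a complete answer.

\begin{theorem}\label{T4}
Let $N=1$. Let $(V_0,Q)$ be $1$-periodic, with periodically repeated layers, and assume {\rm(V0), (L1)} and $Q\ge0$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Some junction is reflecting.
\item[\rm(ii)] Every solution of \eqref{E0} is isolated.
\item[\rm(iii)] Under {\rm(D)}, equation \eqref{SP} always has infinitely many solutions.
\item[\rm(iv)] For $f_1=0$ and every $0\le V_1\in C_c(\R)$, equation \eqref{SP} has a nontrivial solution.
\end{itemize}
\end{theorem}

The exceptional case does occur in a finite gap. Take $(V_0,Q)=(1,1)$ on $(0,\frac12)$ and $(V_0,Q)=(-4\pi^2,0)$ on $(\frac12,1)$. Then $M_j=-I$, and the Floquet multipliers are $-e^{\pm1/2}$. Media of this kind, with their explicit solitons, are due to Kominis \cite{Ko}.

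The starting point of the proof of Theorem \ref{T1} is Ushiki's theorem \cite{Us} that entire automorphisms of $\C^2$ have no saddle connections. We follow him in comparing the complex parametrizations of the stable and unstable manifolds. His theorem does not apply here, because the flow in a Kerr layer has poles. We show that a pole which lands on a reflecting junction produces infinitely many poles at the next one; this is akin to the failure of singularity confinement \cite{GRP}. On the other hand, a potential theoretic argument shows that a continuum of solutions leaves no room for so many poles. In Section 4 we use the dual variational method of \cite{AL1} and a version of the path stretching technique of \cite{BW,PZ}.

The method uses the integrability of a single Kerr layer. It does not reach general nonlinearities, smoothly varying backgrounds, or nonradial problems with $N\ge2$, and we do not settle those cases. The solutions in Theorem \ref{T2} need not be ground states.

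Section 2 collects the local tools. Theorem \ref{T1} is proved in Section 3, Theorems \ref{T2} and \ref{T3} in Section 4, and Theorem \ref{T4} in Section 5.

\section{Preliminaries}

Condition (V0) is equivalent to an exponential dichotomy for $A_0\psi=0$ (see \cite{Co}). That is, there are real solutions $\psi_\pm$ with $\psi_-'\psi_+-\psi_-\psi_+'=1$ such that $\omega_\pm=|(\psi_\pm,\psi_\pm')|$ satisfy
\begin{equation}\label{dich}
\omega_-(y)\,\omega_+(x)\le Ce^{-\kappa(x-y)},\qquad y\le x,
\end{equation}
for some $C,\kappa>0$. Since $\omega_-\omega_+\ge1$, both $\omega_-(y)/\omega_-(x)$ and $\omega_+(x)/\omega_+(y)$ obey the same bound. The kernel of $G=A_0^{-1}$ is $G(x,y)=\psi_-(\min\{x,y\})\,\psi_+(\max\{x,y\})$.

\begin{lemma}\label{jost}
Assume {\rm(V0)}. For each $\rho>0$ there is $X_\rho$ with the following properties. For complex $|\zeta|<\rho$, the equation $u''=V_0u-Qu^3$ has a solution $u_-(\cdot,\zeta)$ on $(-\infty,-X_\rho]$ with
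$$(u_-,u_-')=\zeta(\psi_-,\psi_-')+o(\omega_-)\qquad(x\to-\infty).$$
Its germ at $-\infty$ does not depend on $\rho$, and it is real for real $\zeta$. The map $\zeta\mapsto u_-(\cdot,\zeta)$ is holomorphic into $H^1(-\infty,-X_\rho)$, and $\zeta\mapsto(u_-,u_-')(x,\zeta)$ is an injective immersion. There are corresponding solutions $u_+(\cdot,\eta)$ on $[X_\rho,\infty)$.

Every solution $u$ of \eqref{E0} equals $u_-(\cdot,\zeta(u))$ near $-\infty$ and $u_+(\cdot,\eta(u))$ near $+\infty$. The numbers $\zeta(u),\eta(u)$ are real and depend continuously on $u\in H^1$.
\end{lemma}

\begin{proof}
Put $k(x,y)=\psi_-(x)\psi_+(y)-\psi_+(x)\psi_-(y)$. By \eqref{dich}, we have $|k|+|\partial_xk|\le C\omega_-(x)/\omega_-(y)$ for $y\le x$. Hence, for large $X_\rho$, the equation
\begin{equation}\label{vol}
u(x)=\zeta\psi_-(x)-\int_{-\infty}^xk(x,y)Q(y)u(y)^3\,dy
\end{equation}
is solved by contraction in $\{|u|\le2\rho\omega_-\}$, holomorphically in $\zeta$. The asymptotics of $u_-$ determine $\zeta$, and $\partial_\zeta u_-=\psi_-+o(\omega_-)$ is a nonzero solution of the linearized equation. This gives the injective immersion.

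If $u$ solves \eqref{E0}, then $q=Qu^2\in L^1$. The linear equation $\psi=\psi_--\int_{-\infty}^xkq\psi\,dy$ has a unique solution $\psi^q=O(\omega_-)$, which depends continuously on $q\in L^1$. The Wronskian of $u$ and $\psi^q$ is constant and tends to zero at $-\infty$. So $u=\zeta\psi^q$, where $\zeta$ depends continuously on $u$, and $u$ solves \eqref{vol}. The argument at $+\infty$ is the same.
\end{proof}

Next consider one layer, $u'=v$, $v'=\alpha u-\beta u^3$, with $\beta\ne0$. Its energy is
$$h(u,v)=\tfrac12v^2-\tfrac12\alpha u^2+\tfrac14\beta u^4 .$$

\begin{lemma}\label{flow}
There is a complex surface $X=\C^2\cup D$, with $D$ a closed analytic curve, to which $h$ extends holomorphically and $u,v$ meromorphically, $u$ having a pole along $D$. The flow of the layer extends to a holomorphic flow $\Psi^t:X\to X$, $t\in\C$. It preserves $h$ and depends holomorphically on $\alpha$.
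\end{lemma}

\begin{proof}
Glue $\C^2$ to the smooth surface
$$\{(w,s,e)\in\C^3:\ s^2=-\tfrac12\beta+\alpha w^2+2ew^4\}$$
by $w=1/u$, $s=-v/u^2$, $e=h(u,v)$, and let $D=\{w=0\}$. In the new chart the equations are $w'=s$, $s'=\alpha w+4ew^3$, $e'=0$. The map $h:X\to\C$ is proper, because $v$ is bounded on $\{|u|\le1,\ |h|\le C\}$ and $s$ is bounded on $\{|w|\le1,\ |h|\le C\}$. The vector field is holomorphic and tangent to the compact fibres of $h$, so it is complete.
\end{proof}

\begin{lemma}\label{poles}
Let $\ell>0$, and let $z(\zeta)$ be a $\C^2$-valued meromorphic function near $\zeta_*$. If $h(z(\zeta))$ has a pole at $\zeta_*$, then $\Psi^\ell z(\zeta)\in D$ for a sequence of points $\zeta\neq\zeta_*$ tending to $\zeta_*$.
\end{lemma}

\begin{proof}
Put $\zeta=\zeta_*+\tau^4$ and write $h(z(\zeta))=\rho(\tau)^4$, where $\rho$ is meromorphic with a pole at $0$. The substitution $u(x)=\rho U(\rho x)$ carries the motion to the compactified curve
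$$C_\epsilon:\quad U'^2=2+\epsilon U^2-\tfrac12\beta U^4,\qquad \epsilon=\alpha/\rho^2 .$$
Let $\Psi_\epsilon^t$ be the flow on $C_\epsilon$. Let $p(\epsilon)\in C_\epsilon$ be the point $w=0$, $s=\sqrt{-\beta/2}$, for a fixed choice of the root.

The curve $C_0$ is smooth, compact and connected, and the vector field has no zeros on it. So $C_0$ is a single orbit, which has a period $\varpi_0\in\C\setminus\{0\}$. The map $(t,\epsilon)\mapsto(\Psi^t_\epsilon p(\epsilon),\epsilon)$ is a local biholomorphism at every point with $\epsilon=0$. Therefore $\varpi_0$ continues to a holomorphic period $\varpi(\epsilon)$ of $C_\epsilon$.

The rescaled initial point $Z(\tau)=(u/\rho,v/\rho^2)$ is meromorphic in $\tau$. It is bounded in one of the two charts of Lemma \ref{flow}, so it is holomorphic there at $\tau=0$. Hence $Z(\tau)=\Psi_{\epsilon(\tau)}^{\theta(\tau)}p(\epsilon(\tau))$, with $\theta$ holomorphic near $0$. It follows that $\Psi^\ell z(\zeta)\in D$ whenever
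$$\frac{\theta(\tau)+\ell\rho(\tau)}{\varpi(\epsilon(\tau))}\in\Z .$$
The left side has a pole at $\tau=0$, so it takes integer values arbitrarily near $0$.
\end{proof}

\begin{lemma}\label{junc}
Let $h,\tilde h$ be the energies of two layers with coefficients $(\alpha,\beta)$ and $(\tilde\alpha,\tilde\beta)$, and let $M\in SL_2(\R)$. The junction is transparent if and only if $\tilde h\circ M$ is a constant multiple of $h$. Suppose that it is reflecting. If $z=(u,v)$ is meromorphic near $\zeta_*$, $u$ has a pole at $\zeta_*$, and $h(z)$ is holomorphic, then $\tilde h(Mz)$ has a pole at $\zeta_*$.
\end{lemma}

\begin{proof}
As $h(z)$ is bounded, $v\sim cu^2$ with $c^2=-\beta/2$. If $M_{12}\ne0$, then $\tilde h\circ M$ contains the monomial $v^4$, and $\tilde h(Mz)\sim\frac14\tilde\beta(M_{12}c)^4u^8$. Otherwise $M(u,v)=(mu,\gamma u+v/m)$, and
$$\tilde h(Mz)-m^{-2}h(z)=\tfrac14(m^4\tilde\beta-m^{-2}\beta)u^4+\frac{\gamma}{m}uv+\tfrac12(\gamma^2-m^2\tilde\alpha+m^{-2}\alpha)u^2 .$$
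The monomials $u^4$, $uv$, $u^2$ have poles of different orders. Their coefficients all vanish exactly when \eqref{tr} holds. Both assertions follow.
\end{proof}

\section{The layered case}

In this section (V0), (L1) and (L2) hold. We write $h_j,\Psi_j,X_j,D_j$ for the objects attached to the $j$-th layer.

Transparent junctions can be removed. Indeed, \eqref{tr} and the scaling $u\mapsto m\,u(\cdot/m^2)$ give
\begin{equation}\label{merge}
\Psi_{j+1}^t\circ M_j=M_j\circ\Psi_j^{t/m^2},\qquad h_{j+1}\circ M_j=m^{-2}h_j .
\end{equation}
So a run of layers joined by transparent junctions acts as one layer followed by one matrix. By the first part of Lemma \ref{junc}, the junction at the end of the run remains reflecting. After relabelling, the passage from $a_n$ to $a_{n+1}$ is therefore given by
$$T_n=M_n\circ\Psi_n^{\ell_n},\qquad \ell_n>0,$$
and every junction is reflecting. We regard $T_n$ as defined on $\{z\in\C^2:\Psi_n^{\ell_n}z\notin D_n\}$. Thus a complex orbit may pass through poles inside a layer, and it stops only if a pole lands at the end of one. Each $T_n$ is biholomorphic onto its image.

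For $\zeta\in\C$ and very negative $n$, let $z_n(\zeta)=(u_-,u_-')(a_n,\zeta)$. Continue by $z_{n+1}=T_nz_n$ as long as possible. Let $\Omega_n$ be the open set on which $z_n$ is defined, and put
$$\Sigma=\C\setminus\bigcap_n\Omega_n .$$
Each $z_n$ is an injective holomorphic immersion on $\Omega_n$, and $z_n(0)=0$.

\begin{lemma}\label{sigma}
The set $\Sigma$ is countable and has no isolated points.
\end{lemma}

\begin{proof}
Fix a disc $B$ centred at $0$. It lies in $\Omega_n$ for very negative $n$. If $B\setminus\Omega_n$ is countable, then $B\cap\Omega_n$ is connected. The holomorphic map $\Psi_n^{\ell_n}\circ z_n$ sends $0$ outside $D_n$, so the preimage of $D_n$ is discrete in $B\cap\Omega_n$. By induction, $\Sigma$ is countable.

Let $\zeta_*\in\Omega_n\setminus\Omega_{n+1}$. Near $\zeta_*$, the point $\Psi_n^{\ell_n}z_n(\zeta)$ has meromorphic coordinates and holomorphic energy, and its first coordinate has a pole at $\zeta_*$. By Lemma \ref{junc}, $h_{n+1}(z_{n+1})$ has a pole at $\zeta_*$. By Lemma \ref{poles}, $\zeta_*$ is a limit of points of $\Omega_{n+1}\setminus\Omega_{n+2}$.
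\end{proof}

We need some standard facts from potential theory \cite[Sections 3.6 and 4.4]{Ra}. Countable sets are polar. Closed polar sets have empty interior, do not separate the plane, and are removable for bounded holomorphic functions. A domain with non-polar boundary has a Green function. On such a domain, a harmonic function that is bounded above, and has upper limit $\le0$ at all boundary points outside a polar set, is $\le0$.

\begin{lemma}\label{mob}
Let $H\subset\C$ be a domain and $\phi:H\to\C$ an injective holomorphic function. Suppose that $\phi(\zeta)\to\infty$ as $\zeta\to\zeta_*$, for all but countably many $\zeta_*\in\partial H$. Then $\phi$ is a M\"obius map and $\C\setminus H$ is countable.
\end{lemma}

\begin{proof}
Fix $\zeta_0\in H$ and put $g=1/(\phi-\phi(\zeta_0))$. By injectivity, $g$ has a simple pole at $\zeta_0$ and is bounded outside any neighbourhood of $\zeta_0$.

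Suppose $\partial H$ is non-polar, and let $\mathcal G$ be the Green function of $H$ with pole $\zeta_0$. Then $\log|g|-\mathcal G$ is harmonic on $H$ and bounded above. It tends to $-\infty$ at all but countably many boundary points. The maximum principle gives $\log|g|-\mathcal G+c\le0$ for every constant $c$, which is absurd.

So $\partial H$ is polar and $H=\C\setminus\partial H$. The function $g$ extends to the Riemann sphere with a single simple pole. Thus $g$ and $\phi$ are M\"obius maps. In particular $\phi\to\infty$ at no more than one point of $\partial H$, so $\partial H$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $y_n(\eta)=(u_+,u_+')(a_n,\eta)$. Near any given $\eta$, this is an injective holomorphic immersion for all large $n$, and $y_{n+1}=T_ny_n$. Let
$$\mathcal R=\{(\zeta,\eta)\in\C^2:\ \zeta\notin\Sigma,\ z_n(\zeta)=y_n(\eta)\text{ for all large }n\}.$$
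It suffices to check the equality for one $n$ with $\zeta\in\Omega_n$ and $a_n\ge X_\rho$, where $|\eta|<\rho$. The set $\mathcal R$ is the graph of an injective function $\phi$. By Lemma \ref{jost}, the theorem will follow once we show that every point of $\mathcal R$ is isolated.

Near each of its points, $\mathcal R$ describes the intersection of two smooth holomorphic curves in $\C^2$. So either the point is isolated, or $\mathcal R$ is locally the graph of a holomorphic function over a disc. Let $H_0$ be the open set of those $\zeta$ for which the second case occurs. We have $0\notin H_0$, because $\phi(0)=0$ and the tangent vectors $z_n'(0)=(\psi_-,\psi_-')(a_n)$ and $y_n'(0)=(\psi_+,\psi_+')(a_n)$ are independent.

Suppose $H_0\ne\emptyset$, and let $H$ be a component of $H_0$. We claim that
\begin{equation}\label{bd}
\phi(\zeta)\to\infty\quad\text{as }H\ni\zeta\to\zeta_*,\qquad\text{for every }\zeta_*\in\partial H\setminus\Sigma .
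\end{equation}
Otherwise $\phi(\zeta_k)\to\eta_*\in\C$ for some sequence $\zeta_k\to\zeta_*$ in $H$. For large $n$, $y_n$ is holomorphic near $\eta_*$, and $z_n$ is holomorphic near $\zeta_*$. Hence $z_n(\zeta_*)=y_n(\eta_*)$. So $(\zeta_*,\eta_*)$ is a non-isolated point of $\mathcal R$, and $\zeta_*\in H_0$. This contradicts $\zeta_*\in\partial H$.

By Lemmas \ref{sigma} and \ref{mob}, $\phi|_H$ is a M\"obius map and the closed set $\C\setminus H$ is countable. This set contains $\overline\Sigma$, which has no isolated points. A nonempty perfect set is uncountable, so $\Sigma=\emptyset$. Thus every $z_n$ is entire.

Now $0\in\partial H$, so \eqref{bd} shows that $0$ is the pole of $\phi|_H$. Hence $H=\C\setminus\{0\}$, and $\phi(\zeta)$ has a finite limit $\eta_\infty$ as $\zeta\to\infty$. For large $n$ we obtain
$$z_n(\zeta)=y_n(\phi(\zeta))\to y_n(\eta_\infty)\qquad\text{as }\zeta\to\infty .$$
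By Liouville's theorem $z_n$ is constant, which contradicts its injectivity.
\end{proof}

\section{The asymptotically layered case}

In this section (V0), (L3) and (Q) hold. The set $\mathcal H$ of right limits is translation invariant and compact in $L^1_{\rm loc}$. Passing to the limit in suitably normalized translates of $\psi_\pm$, we see that all members of $\mathcal H$ satisfy \eqref{dich} with the same constants. In the same way, their Green kernels depend continuously on the medium, locally uniformly. Theorem \ref{T1} applies to each member of $\mathcal H$.

Let $\nu=\pm1$ be the sign of $Q$. For a medium in $\mathcal H$ put $K=\nu|Q|^{1/4}G|Q|^{1/4}$, and let
$$S=\sup\{\langle Kg,g\rangle:\ \|g\|_{4/3}=1,\ \text{the medium belongs to }\mathcal H\}.$$
By \eqref{dich} and Young's inequality, $G$ maps $L^{4/3}$ boundedly into $L^2\cap W^{1,\infty}$, uniformly on $\mathcal H$. So $S<\infty$.

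\begin{lemma}\label{gs}
We have $S>0$. For some medium in $\mathcal H$, equation \eqref{E0} has a solution $u_0$ with $\int|Q|u_0^4\,dx=S^{-2}$.
\end{lemma}

\begin{proof}
By (Q), for some medium there is $\varphi\in C_c^\infty$ with $\nu\langle A_0\varphi,\varphi\rangle>0$ and with $|Q|$ bounded below on its support. If $\nu=1$, take $\varphi$ rapidly oscillating inside one layer. Testing with $g=|Q|^{-1/4}A_0\varphi$ gives $S>0$.

By Ekeland's principle there are media in $\mathcal H$ and functions $g_k$ with $\|g_k\|_{4/3}=1$ such that
$$K_kg_k-Sg_k^{1/3}\to0\quad\text{in }L^4 .$$
The functions $\phi_k=\nu G_k(|Q_k|^{1/4}g_k)$ are bounded in $L^2\cap W^{1,\infty}$ and bounded away from zero in $L^4$. After translations, $|\phi_k(0)|\ge c>0$. Along a subsequence the media converge, $g_k\rightharpoonup g$, and $\phi_k\to\phi=\nu G(|Q|^{1/4}g)$ locally uniformly. In particular $g\ne0$.

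It follows that $g_k^{1/3}$ converges in $L^4_{\rm loc}$, so that $Kg=Sg^{1/3}$. Hence $S\|g\|_{4/3}^{4/3}=\langle Kg,g\rangle\le S\|g\|_{4/3}^2$, which forces $\|g\|_{4/3}=1$. Finally $A_0\phi=S^{-3}Q\phi^3$, and $u_0=S^{-3/2}\phi$ has the required properties.
\end{proof}

Fix this \emph{limit medium} and $u_0$. For $x\in\R$, let $\Gamma_-(x)$ be the analytic curve $\zeta\mapsto(u_-,u_-')(x,\zeta)$, for real $\zeta$ near $\zeta(u_0)$. Define $\Gamma_+(x)$ likewise from $u_+$. Both curves pass through $(u_0,u_0')(x)$.

\begin{lemma}\label{cross}
The curve $\Gamma_-(x)$ crosses from one side of $\Gamma_+(x)$ to the other.
\end{lemma}

\begin{proof}
The assertion does not depend on $x$, and it is clear if the curves are transversal. Otherwise their common tangent is $(\psi,\psi')(x)$, where $\psi$ is a nonzero solution of the linearized equation. Choose $x_0$ with $\psi(x_0)\ne0$. Then $\Gamma_\pm(x_0)$ are analytic graphs $u'=p_\pm(t)$ over $u=u_0(x_0)+t$.

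Let $d=p_--p_+$. Let $w_t\in H^1$ be obtained by joining the corresponding solutions on $x<x_0$ and $x>x_0$. Then $w_0=u_0$ and
$$A_0w_t=Qw_t^3+d(t)\,\delta_{x_0}.$$
By Theorem \ref{T1}, $d\not\equiv0$. So $d(t)=at^m+O(t^{m+1})$ with $a\ne0$ and $m\ge2$. We must show that $m$ is odd.

Let $\Phi(w)=\frac12\langle A_0w,w\rangle-\frac14\int Qw^4$ and $I=\int|Q|w_t^4$. Then
$$\frac{d}{dt}\Phi(w_t)=d(t),\qquad 4\nu\Phi(w_t)=I+2\nu\,d(t)\,w_t(x_0).$$
Take $g=|Q|^{3/4}w_t^3$ in the definition of $S$. Since $G(Qw_t^3)=w_t-d(t)G(\cdot,x_0)$, we get
$$I-\nu\,d(t)\,w_t(x_0)+O(d(t)^2)=\langle Kg,g\rangle\le SI^{3/2}.$$
Squaring and rearranging,
$$4\nu\Phi(u_0)=S^{-2}\le I+2\nu\,d(t)\,w_t(x_0)+O(d(t)^2)=4\nu\Phi(w_t)+O(t^{2m}).$$
Thus $\nu at^{m+1}+O(t^{m+2})\ge0$ for small $t$ of both signs, and $m$ is odd.
\end{proof}

We return to the original medium and consider
\begin{equation}\label{pert}
u''=V_0u-Qu^3+g(x,u,u'),\qquad x\ge x_1 .
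\end{equation}
We assume that $g$ is measurable in $x$ and $g(x,0,0)=0$. We also assume that, on each bounded set, the Lipschitz constant of $g(x,\cdot,\cdot)$ is bounded in $x$ and tends to $0$ as $x\to\infty$.

\begin{lemma}\label{shoot}
Let $\gamma:[0,1]\to\R^2$ be continuous with $\gamma(0)=0$. Let $u_\tau$ solve \eqref{pert} with Cauchy data $\gamma(\tau)$ at $x_1$. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] For all small $\tau$, $u_\tau$ is global and $|u_\tau|+|u_\tau'|\le C|\gamma(\tau)|e^{-cx}$, with $c>0$.
\item[\rm(b)] For every $k$, some $u_\tau$ is global, decays exponentially together with its derivative, and satisfies $\max|u_\tau|\ge\frac12\|u_0\|_\infty$ on each of $k$ disjoint unit intervals.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. Boxes.} Write $z=(u,u')(x)=\xi e_-(x)+\chi e_+(x)$, where $e_\pm=(\psi_\pm,\psi_\pm')/\omega_\pm$. Put $|z|=\max\{|\xi|,|\chi|\}$, which is uniformly equivalent to the Euclidean norm. Fix $T\geq1$ so that, over any interval of length in $[T,2T]$, the linear flow multiplies $\xi$ by at least $4$ and $\chi$ by a positive factor at most $1/4$.

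Choose $t_k\to\infty$ along which the translated medium converges to the limit medium, and the translated frames $e_\pm$ converge too. After passing to a subsequence, we can choose sections $s_0<s_1<\cdots$, with $s_0$ large and gaps in $[T,2T]$, that include all the points $t_k+jT$, $|j|\le k$. For the limit medium we use the sections $jT$, $j\in\Z$, and the limit frames.

Let $B=\{|z|\le\delta\}$. For small $\delta$ and large $s_0$, the map $(\xi,\chi)\mapsto(\xi',\chi')$ from one section to the next differs from the linear one by a map with Lipschitz constant at most $1/4$ on $B$. Hence
\begin{equation}\label{cone}
|\chi'|\le\tfrac12|z|,\qquad\text{and}\qquad \xi'/\xi\ge2\ \text{ if }\ |\xi|\ge|\chi|,\ z\neq0 .
\end{equation}
The same holds for differences of points of $B$, and for the limit equation.

An orbit that stays in $B$ forever must have $|\xi|\le|\chi|$ at every section, so $|z|$ at least halves at each step. Any other orbit first leaves $B$ with $\xi>\delta$ or with $\xi<-\delta$. We assign to the initial point the \emph{side} $0$, $+$ or $-$ accordingly. Points with $\xi=\pm\delta$ have side $\pm$. It follows that having side $+$, or side $-$, is an open condition, and is stable under small changes of finitely many of the maps.

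\emph{Step 2. The limit equation.} At a given section, let $W^+$ be the set of points of side $0$. Let $W^-$ be the set of points whose backward orbit stays in $B$. By \eqref{cone} for differences, $W^-$ contains at most one point with given $\xi$, and $W^+$ contains at most one point with given $\chi$. By connectedness, $W^+$ meets every horizontal segment of $B$. It is closed, so it is a continuous graph over $\chi$. The points to its right have side $+$, and those to its left have side $-$.

Fix $i$ such that $(u_0,u_0')(jT)\in\frac12B$ for $|j|\ge i$, and such that $|u_0|$ attains its maximum in $(-iT+1,iT-1)$. Near the orbit of $u_0$, the set $W^-$ at $-iT$ coincides with $\Gamma_-(-iT)$, and $W^+$ at $iT$ coincides with $\Gamma_+(iT)$.

By Lemma \ref{cross}, there is a compact interval $J\subset(-\delta,\delta)\setminus\{0\}$ with the following property. The solutions starting at $-iT$ on the arc $W^-\cap\{\xi\in J\}$ stay within $\frac14\|u_0\|_\infty$ of $u_0$ on $[-iT,iT]$. They arrive at $iT$ in the interior of $B$, and the two ends of the arc arrive with opposite nonzero sides. Since the limit equation is odd, the same is true of $-J$ and $-u_0$.

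\emph{Step 3. Paths.} We now follow intervals of parameters $\tau$ under \eqref{pert}. Call a compact interval \emph{good at $s_n$} if its solutions form a path in $B$ at $s_n$ whose ends have opposite nonzero sides.

A good interval contains one that is good at $s_{n+1}$. Indeed, run along the image path from its negative end. Stop at the first point with $\xi\ge\delta$, or at the other end if there is none. Then discard everything before the last point with $\xi\le-\delta$, if there is one. After finitely many such steps the path joins $\xi=-\delta$ to $\xi=\delta$, and it does so at all later steps. The intersection of these nested intervals contains a parameter whose orbit stays in $B$.

Call an interval \emph{live at $s_n$} if, for every large $n'$, it has a subinterval whose solutions lie in $B$ at $s_n,\dots,s_{n'}$ and form at $s_{n'}$ a path from $\xi=0$ to $|\xi|=\delta$. We have just seen that good intervals are live.

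Choose $\tau_0$ so small that the solutions with $\tau\le\tau_0$ lie in $B$ at $s_0$. If they all have side $0$, then (a) holds. Otherwise $[0,\tau_0]$ is live at $s_0$: from the first section at which the path leaves $B$ onwards, keep at each step the part between the zero solution and the first point with $|\xi|=\delta$.

\emph{Step 4. One more bump.} Let an interval be live at $s_n$. For large $k$ it has a subinterval whose solutions lie in $B$ at all sections from $s_n$ to $t_k-iT$, and whose $\xi$-coordinate at $t_k-iT$ runs through $J$ or $-J$ from one end to the other. Passing to a subsequence, and replacing $u_0$ by $-u_0$ if necessary, we may assume that it is $J$.

As $k\to\infty$, every limit point of these paths has a backward orbit in $B$ for the limit equation, so it belongs to $W^-$. Hence the paths approach the arc $W^-\cap\{\xi\in J\}$ uniformly, and their ends approach its ends. By Steps 1 and 2 and continuous dependence, for large $k$ the subinterval is good at $t_k+iT$. Moreover, all its solutions stay within $\frac12\|u_0\|_\infty$ of $u_0(\cdot-t_k)$ on $[t_k-iT,t_k+iT]$.

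The new interval is live, so this step can be repeated any finite number of times. Step 3 then provides a parameter whose orbit stays in $B$ afterwards. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $g=V_1u-f_1(x,u)$. If $x_1$ is very negative and $\tau\geq0$ is small, the equation
$$u(x)=\tau\psi_-(x)+\int_{-\infty}^{x_1}G(x,y)\,[Qu^3-g(y,u)]\,dy$$
is solved by contraction in a small ball of $H^1(-\infty,x_1)$. We obtain a continuous injective family of solutions on $(-\infty,x_1]$, starting from the zero solution. By uniqueness for the initial value problem, their Cauchy data at $x_1$ form an injective path $\gamma$.

Apply Lemma \ref{shoot}. In case (a) we get nontrivial solutions of \eqref{SP} tending to $0$ in $H^1$. In case (b), the Sobolev inequality on unit intervals gives solutions with $\|u\|_{H^1}^2\ge ck$ for every $k$. Under the additional hypotheses, $u=(-d^2/dx^2+V)^{-1}f(\cdot,u)$ and $\|f(\cdot,u)\|_2=o(\|u\|_{H^1})$. So $0$ is an isolated solution and (a) is impossible.
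\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Radial solutions satisfy \eqref{pert} on $r\ge1$, with
$$g=V_1u-f_1(r,u)-\frac{N-1}{r}\,u' .$$
For small $\tau$, the Volterra equation
$$u(r)=\tau+\int_0^rs^{1-N}\int_0^s t^{N-1}\,[V(t)u(t)-f(t,u(t))]\,dt\,ds$$
gives a continuous injective family of solutions on $[0,1]$ that are regular at the origin. Apply Lemma \ref{shoot} to their Cauchy data at $r=1$. Either alternative yields infinitely many bounded solutions that decay exponentially together with their derivatives.
\end{proof}

\section{The periodic case}

\begin{proof}[Proof of Theorem \ref{T4}]
If (i) holds, so do (L2) and (L3). Then (ii) and (iii) follow from Theorems \ref{T1} and \ref{T2}, and (iii) implies (iv). It remains to show that (ii) and (iv) fail when all junctions are transparent.

By \eqref{tr} and the periodicity of $\beta_j$, the product of the factors $m$ over one period is $\pm1$. By \eqref{merge}, the period map at $a_0$ is therefore $\pm\Psi_0^\ell$ for some $\ell>0$. It is hyperbolic at the origin by (V0), so $\alpha_0>0$. As $\beta_0>0$, the real curve $\{h_0=0\}$ is a figure eight, all of whose points tend to $0$ under the flow in both directions. Its points give a continuum of solutions of \eqref{E0}, so (ii) fails.

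Choose a continuous $\varphi\ge0$ supported in $[0,1]$ with $\int\varphi=3\sqrt{\alpha_0}$. For $0<\epsilon<b_0-a_0$, let
$$V_1(x)=\epsilon^{-1}\varphi\big((x-a_0)/\epsilon\big),\qquad f_1=0 .$$
Suppose that $u$ is a nontrivial solution of \eqref{SP}. On each side of the defect, the energy of $u$ in the translates of the layer $(a_0,b_0)$ is constant. Since $u$ decays, this energy is zero. Hence
\begin{equation}\label{ends}
|u'|\le\sqrt{\alpha_0}\,|u|,\qquad u^2\le2\alpha_0/\beta_0\qquad\text{at }a_0\text{ and at }a_0+\epsilon .
\end{equation}
In particular $u(a_0)\ne0$. The $L^1$ norm of $V_1$ does not depend on $\epsilon$, so Gronwall's inequality gives
$$u(a_0+\epsilon)=u(a_0)\big(1+O(\epsilon)\big),\qquad u'(a_0+\epsilon)=u'(a_0)+u(a_0)\big(3\sqrt{\alpha_0}+O(\epsilon)\big),$$
with constants independent of $u$. Therefore
$$|u'(a_0+\epsilon)|\ge\big(2\sqrt{\alpha_0}-O(\epsilon)\big)\,|u(a_0+\epsilon)|.$$
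For small $\epsilon$ this contradicts \eqref{ends}. So (iv) fails.
\end{proof}

\end{document}
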